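\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pf}{\mathcal P_{\mathrm{fin}}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\mult}{\mathsf m}
\newcommand{\pat}{\mathsf p}

\title[The automorphism problem for power monoids of groups]{The automorphism problem for\\ power monoids of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M15, 20E36}
\keywords{automorphism group, power monoid}

\begin{document}

\begin{abstract}
Let $H$ be a monoid, let $\PP(H)$ be the monoid of its non-empty subsets under set multiplication, and let $\PP_1(H)$ and $\Pf(H)$ be the submonoids formed by the sets containing the identity and by the finite sets. Starting from a counting method of Rago, we determine the automorphisms of all three monoids whenever $H$ is an infinite group. We also show that, for a cancellative monoid $H$, every automorphism of $\PP(H)$ preserves $\PP_1(H)$ unless $H$ is a group of order $3$, $4$ or $5$. This settles two conjectures of Tringali and Wen.
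\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a monoid with identity $1$. Its non-empty subsets form a monoid $\PP(H)$, the \textit{large power monoid} of $H$, with the product
\[XY=\{xy:x\in X,\ y\in Y\}.\]
The sets containing $1$ make up the \textit{reduced large power monoid} $\PP_1(H)$, and the finite sets make up the \textit{finitary power monoid} $\Pf(H)$. The intersection of the two is the \textit{reduced finitary power monoid} $\PP_{\mathrm{fin},1}(H)$. An automorphism $\alpha$ of $H$ acts on each of these monoids by $X\mapsto\alpha(X)$, and the automorphisms obtained in this way are called \textit{inner}.

The question of how much a power monoid remembers about $H$ goes back to Tamura and Shafer \cite{Sh-Ta67}. A group $G$ can be read off from $\PP(G)$ as its group of units \cite{Sh67}, but it is far less clear whether the product of sets also remembers which elements a set contains. This is the content of the \emph{automorphism problem}, which asks for all automorphisms of a given power monoid. For groups, it was taken up in the 1970s by Byrd, Lloyd, Pedersen and Stepp. They solved it for $\Pf(G)$ when $G$ is locally finite \cite{BLPS77,BLPS78}, and the case where $G$ is torsion-free abelian of rank one is treated in \cite{BLPS84,BLS82,Tr-We25}. For $\PP_{\mathrm{fin},1}(H)$, the answer is known for numerical monoids \cite{Bh-Tr26,BLPS84,Tr-Ya25} and for abelian groups \cite{Pe-De26,Ra25}. \\

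Much less is known once infinite sets are admitted. Tringali and Wen \cite{Tr-We26} proved that $\PP(H)$ and $\PP_1(H)$ have no non-trivial automorphism when $H$ is a numerical monoid, and they proposed the following two statements \cite[Conjectures 5.1 and 5.2]{Tr-We26}.
\begin{enumerate}
\item[(A)] If $G$ is infinite cyclic, then all automorphisms of $\PP(G)$ and of $\PP_1(G)$ are inner.
\item[(B)] If $H$ is a cancellative monoid, then every automorphism of $\PP(H)$ maps $\PP_1(H)$ onto itself.
\end{enumerate}

In this paper, we prove (A) for every infinite group, abelian or not (Theorem \ref{large}). We then determine the automorphisms of $\Pf(G)$ for every infinite group $G$, which completes the work of Byrd et al. Up to an inner automorphism, they are the maps $X\mapsto\chi(X)X$, where $\chi$ is a suitable homomorphism from $\Pf(G)$ to the center of $G$ (Theorem \ref{finitary}). Finally, we prove (B) for all cancellative monoids other than the groups of order $3$, $4$ and $5$ (Theorem \ref{cancellative}), for which it is false (Example \ref{small}). \\

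Our starting point is Rago's solution of the isomorphism problem for reduced finitary power monoids of commutative, cancellative monoids \cite{Ra26}. Developing an argument of Tringali and Yan \cite{Tr-Ya26}, he recovers the size of a set $X$ from the number of solutions of an equation. From the sizes of products he then recovers the number of times that a given element occurs as a quotient of $X$ \cite[Lemmas 4 and 5]{Ra26}. These numbers count the translates of a two-element set inside $X$, and they do not determine $X$. We show that the number of translates of \emph{any} finite set inside $X$ can be recovered, and that this richer invariant forces an automorphism of the group to exist. Infinite sets are reached afterwards, by replacing a factor of a product with one in which some finite set occurs only finitely often.

The next section contains the tools that the three theorems share. The only earlier result on power monoids on which our proofs depend is the theorem of Byrd et al.\ for finite groups, which is stated and used in the last section.

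\section{Preliminaries and the multiplicity of a pattern}

We write $\N_0$ for the set of non-negative integers, $X^n$ for the $n$-fold product of a set $X$, and $Z(G)$ for the center of a group $G$. A subset $X$ of a group is \textit{symmetric} if it equals $X^{-1}:=\{x^{-1}:x\in X\}$. Cancellative monoids are cancellative on both sides and need not be commutative. For a monoid $H$ with unit group $H^\times$, the units of $\PP(H)$ and of $\Pf(H)$ are the sets $\{u\}$ with $u\in H^\times$.

Let $H$ be a cancellative monoid and let $\cQ$ be $\PP(H)$ or $\Pf(H)$. For $A\in\cQ$ and a non-empty family $\cT\subseteq\cQ$, we consider the solution set
\[[A]=[A]_\cT:=\{Y\in\cQ:YT=AT\text{ for all }T\in\cT\},\]
which we denote by $[A]_T$ if $\cT=\{T\}$. It is closed under finite unions, and
\[\overline A:=\{h\in H:hT\subseteq AT\text{ for all }T\in\cT\}\]
is its largest member. The set $\overline A$ is finite if $A$ and some $T\in\cT$ are finite. An automorphism $f$ of $\cQ$ maps $[A]_\cT$ onto $[f(A)]_{f(\cT)}$. If $\overline A$ is finite and $f$ preserves the cardinality of finite sets, then $f(\overline A)$ is therefore the largest member of $[f(A)]_{f(\cT)}$. We also set
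\[\Delta(A):=\{w\in H:wT\subseteq(\overline A\setminus\{w\})T\text{ for all }T\in\cT\}.\]
The following lemma refines the deletion argument of Li, Tringali and Wang \cite[Lemma 2.1]{Li-Tr-Wa26}.

\begin{lemma}\label{delete}
Let $A,A'\in\cQ$ and $x\in H$.
\begin{enumerate}
\item We have $|\Delta(A)|+1\le|[A]|\le2^{|\Delta(A)|}$.
\item If $xA\subseteq A'$, then $x\Delta(A)\subseteq\Delta(A')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\Delta(A)$ consists of those $w\in\overline A$ for which $\overline A\setminus\{w\}\in[A]$, which gives the lower bound. If $Y\in[A]$ and $w\in\overline A\setminus Y$, then $Y\subseteq\overline A\setminus\{w\}$, so that $w\in\Delta(A)$. This gives the upper bound.

(2) We have $x\overline A\subseteq\overline{A'}$. For $w\in\Delta(A)$ and $T\in\cT$, cancellativity then yields $xwT\subseteq x(\overline A\setminus\{w\})T\subseteq(\overline{A'}\setminus\{xw\})T$.
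\end{proof}

\begin{center}
\textit{From here until the end of Section \ref{sec:fin}, $G$ is an infinite group.}
\end{center}

For subsets $X,F$ of $G$ with $F\ne\emptyset$, we define
\[(X:F):=\{g\in G:Fg\subseteq X\},\]
and we note that $(Xg:Fh)=h^{-1}(X:F)g$ for $g,h\in G$. We write $F\preceq X$ if $(X:F)\ne\emptyset$, and $F\sim X$ if $X=Fg$ for some $g\in G$. If $X\in\Pf(G)$, then $(X:X)$ is a finite subgroup with $X(X:X)=X$. We call the $\sim$-class $\pat(X)$ of such a set its \textit{pattern}. Patterns are partially ordered by $\preceq$. The \textit{multiplicity}
\[\mult(X,F):=|(X:F)|\]
of $F\in\Pf(G)$ in $X$ depends only on the patterns of $X$ and $F$. For $F=\{1,a\}$, it is the multiplicity of the quotient $a$ in the sense of \cite{Ra26}.

We need sets that can be added to a given set without being confused with any part of it. They are chosen greedily, in the manner of Sidon sets in groups (cf.\ \cite{Ba-So85}).

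\begin{lemma}\label{marker}
Let $B$ be a finite symmetric subset of $G$ containing $1$. There are arbitrarily large finite sets $W\subseteq G\setminus B$ with the following properties.
\begin{enumerate}
\item The set $K:=B\cup W\cup W^{-1}$ satisfies $|K\cap gK|\le|B|+4$ for all $g\ne1$.
\item If $w\in W$, $v\in B\cup W$ and $v\ne w$, then $wv^{-1}\notin B^2$.
\item $(B\cup W:W)=\{1\}$.
\item $(Y\cup W:Y)=(Y:Y)$ for every $Y\subseteq B$ with $|Y|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $G$ has infinitely many squares or infinitely many elements of order $2$. Suppose that there are only finitely many squares. Since $x^{-1}y^{-1}xy=x^{-2}(xy^{-1})^2y^2$, there are only finitely many commutators, so the centralizer of any finite subset has finite index. A maximal abelian subgroup is its own centralizer and hence is infinite. Squaring is an endomorphism of this subgroup with finite image, so its kernel is infinite.

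We can therefore set $K_0:=B$ and $K_j:=K_{j-1}\cup\{w_j,w_j^{-1}\}$, where $w_j$ is chosen so that $w_j\notin K_{j-1}^3$ and $w_j^2\notin K_{j-1}^2\setminus\{1\}$. Then
\begin{equation}\label{greedy}
v'v^{-1}\notin K_{j-1}^2\quad\text{for distinct }v,v'\in K_j\text{ that are not both in }K_{j-1}.
\end{equation}
Let $W:=\{w_1,\ldots,w_n\}$ with $n>|B|+4$. Property (2) is immediate from \eqref{greedy}. For (1), we count the pairs $(v,gv)$ with both entries in $K$. If there is such a pair, let $j$ be minimal such that $K_j$ contains one. Then $g\in K_j^2$, and by \eqref{greedy} all such pairs lie in $K_j$. If $j=0$, there are at most $|B|$ of them. Otherwise, each has an entry $w_j^{\pm1}$, and there are at most four.

If $Wg\subseteq B\cup W$, then $|K\cap g^{-1}K|=|K\cap Kg|\ge n$, so (3) follows from (1). Finally, a translate $Yg\subseteq Y\cup W$ as in (4) cannot meet $W$, by (2) and the inclusion $YY^{-1}\subseteq B^2$.
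\end{proof}

We call such a set $W$, with $|W|\ge2$, a \textit{marker} for $B$. A marker for an arbitrary finite set $B$ is a marker for $B\cup B^{-1}\cup\{1\}$. Every marker satisfies $1\notin W$ and $(W:W)=\{1\}$.

The multiplicities of the patterns of a fixed size in a set form its \textit{deck}, in the language of combinatorial reconstruction \cite{ACKR89}. In our situation the patterns are themselves permuted in an unknown way, and it is this permutation that has to be identified.

\begin{proposition}\label{reconstruct}
Let $\varphi$ be a permutation of the set of patterns of $G$ that preserves $\mult$. Then there is an automorphism $\alpha$ of $G$ such that $\varphi(\pat(X))=\pat(\alpha(X))$ for all $X\in\Pf(G)$.
\end{proposition}

\begin{proof}
The map $\varphi$ is an automorphism of the order $\preceq$. It thus fixes $\pat(\{1\})$, and it preserves cardinalities because $|X|=\mult(X,\{1\})$. \\

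\noindent\textbf{Claim:} \textit{For every finite set $B\subseteq G$ containing $1$, there is a map $\pi:B\to G$ with $\pi(1)=1$ and $\pat(\pi(F))=\varphi(\pat(F))$ for all non-empty $F\subseteq B$.} \\

\noindent\textit{Proof of claim:} Let $W$ be a marker for $B$. Since $\mult(B\cup W,W)=1$, the map $F\mapsto\pat(W\cup F)$ is an order isomorphism from the power set of $B$ onto the interval between $\pat(W)$ and $\pat(B\cup W)$. Choose representatives $W'\subseteq X'$ of the images of these two patterns. Then $\mult(X',W')=1$, so the interval between them is identified in the same way with the power set of $X'\setminus W'$. Hence there is a bijection $\pi:B\to X'\setminus W'$ with
\[\varphi(\pat(W\cup F))=\pat(W'\cup\pi(F))\quad\text{for all }F\subseteq B.\]
For $P\in\Pf(G)$, inclusion and exclusion show that the number of $g\in G$ with $F\subseteq Pg\subseteq W\cup F$ is
\[\sum_{E\subseteq F}(-1)^{|F\setminus E|}\,\mult(W\cup E,P).\]
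It thus equals the number of $g$ with $\pi(F)\subseteq P'g\subseteq W'\cup\pi(F)$, where $P'$ represents $\varphi(\pat(P))$. For $P=F$, this number is positive and $|P'|=|\pi(F)|$, so that $\pi(F)\sim P'$. Multiplying $\pi$ on the right by $\pi(1)^{-1}$ proves the claim. \\

The pattern of $\{1,b\}$ determines $b$ up to inversion. So there are at most two possible values of $\pi(a)$ for each $a\in G$, regardless of $B$. By compactness, there is a map $\alpha:G\to G$ with $\alpha(1)=1$ and $\pat(\alpha(F))=\varphi(\pat(F))$ for all $F\in\Pf(G)$. It is injective, since $\varphi$ preserves cardinalities.

Suppose that $\beta$ is another such map. Let $x\in G$, let $W$ be a marker for $\{1,x\}$, and write
\[\alpha(W)=\beta(W)h\quad\text{and}\quad\alpha(W\cup\{y\})=\beta(W\cup\{y\})h_y\]
for $y\in\{1,x\}$. The multiplicity of $\beta(W)$ in $\beta(W\cup\{y\})$ is $1$, which forces $h_y=h$ and then $\alpha(y)=\beta(y)h$. Taking $y=1$ gives $h=1$, so $\alpha=\beta$.

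For $g\in G$, this uniqueness applies to $\beta(x):=\alpha(xg)\alpha(g)^{-1}$ and shows that $\alpha$ is a homomorphism. If $\alpha'$ is the map belonging to $\varphi^{-1}$, then $\alpha\circ\alpha'$ belongs to the identity permutation and so is the identity. Hence $\alpha$ is surjective.
\end{proof}

\section{Is every automorphism inner?}

In this section, $\cQ$ is $\PP(G)$ or $\PP_1(G)$, and we show that the answer is yes (Theorem \ref{large}). We treat finite sets first and infinite sets afterwards. Multiplicities become visible in $\cQ$ on passing to complements. For $Y\subseteq G$, let $Y^\perp:=G\setminus Y^{-1}$. Then $Y^{\perp\perp}=Y$, and we have the standard identity
\[(Y:X)^\perp=Y^\perp X,\]
because $g^{-1}\notin Y^\perp X$ means that $xg\in Y$ for all $x\in X$.

Let $\cD:=\{Y\subseteq G:Y^\perp\in\cQ\}$. This is the family of proper subsets of $G$ if $\cQ=\PP(G)$, and the family of subsets of $G\setminus\{1\}$ if $\cQ=\PP_1(G)$. In both cases, every non-empty proper subset of $G$ has a right translate in $\cQ$ and a right translate in $\cD$. An automorphism $f$ of $\cQ$ gives a permutation $f^*(Y):=f(Y^\perp)^\perp$ of $\cD$, which satisfies
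\begin{equation}\label{dual}
f^*((Y:X))=(f^*(Y):f(X))\quad\text{for all }Y\in\cD,\ X\in\cQ.
\end{equation}
Since $G$ is the zero element of $\cQ$, we have $f^*(\emptyset)=\emptyset$.

\begin{lemma}\label{largepattern}
Let $f$ be an automorphism of $\cQ$.
\begin{enumerate}
\item If $X\in\cQ$ and $Y\in\cD$ are finite and $X\sim Y$, then $f(X)\sim f^*(Y)$.
\item There is an automorphism $\alpha$ of $G$ with $f(X)\sim\alpha(X)$ for all finite $X\in\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dual}, $X\preceq Y$ is equivalent to $f(X)\preceq f^*(Y)$. For non-empty $Y,Y'\in\cD$, we have $Y\preceq Y'$ if and only if $X\preceq Y$ implies $X\preceq Y'$ for all $X\in\cQ$. So $f^*$ preserves and reflects $\preceq$. A set $Y\in\cD$ has at least $n$ elements if and only if it lies above a strictly increasing $\preceq$-chain of $n$ non-empty members of $\cD$. Hence $f^*$ preserves the cardinality of finite sets.

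In the situation of (1), we have $f(X)\preceq f^*(Y)$ and thus $|f(X)|\le|X|$. The same inequality holds for $f^{-1}$, so equality holds and (1) follows. Consequently, $f$ and $f^*$ induce one and the same permutation of the patterns. It preserves $\mult$ by \eqref{dual}, and Proposition \ref{reconstruct} yields (2).
\end{proof}

We call $f$ \textit{normalized} if $f(X)\sim X$ for all finite $X\in\cQ$.

\begin{lemma}\label{finitefixed}
A normalized automorphism $f$ of $\cQ$ fixes every finite set in $\cQ$. Moreover, there is $t\in G$ such that $f^*(Y)=Yt$ for all finite $Y\in\cD$.
\end{lemma}

\begin{proof}
By Lemma \ref{largepattern}, we can write $f^*(Y)=Yt_Y$ for every finite non-empty $Y\in\cD$. Suppose that $Y\subseteq Y'$ are two such sets with $(Y':Y)=(Y:Y)$, and take $X\in\cQ$ with $X\sim Y$. Then $(Y':X)=(Y:X)$, so by \eqref{dual} the sets $f^*(Y')$ and $f^*(Y)$ contain the same right translates of $f(X)$. One of these translates is $f^*(Y)$. Hence $Yt_Y\subseteq Y't_{Y'}$, that is, $t_Yt_{Y'}^{-1}\in(Y:Y)$, and we obtain $f^*(Y)=Yt_{Y'}$.

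Fix any marker $Y_1$ and let $t:=t_{Y_1}$. Let $Y_2\in\cD$ be finite with $|Y_2|\ge2$, and let $W$ be a marker for $Y_1\cup Y_2$. By Lemma \ref{marker} and the previous paragraph,
\[f^*(Y_i)=Y_it_{Y_i\cup W}\quad\text{and}\quad f^*(W)=Wt_{Y_i\cup W}\qquad(i=1,2).\]
As $(Y_1:Y_1)=(W:W)=\{1\}$, it follows that $t=t_{Y_1\cup W}=t_{Y_2\cup W}$. Thus $f^*(Y_2)=Y_2t$.

Now let $X\in\cQ$ be finite. Choose distinct $y,y'\notin X^{-1}$ with $f(X)y\cap Xy'=\emptyset$, and set $Y:=X\{y,y'\}\in\cD$. Both $Y$ and $(Y:X)$ are finite with at least two elements, so \eqref{dual} gives $(Y:f(X))=(Y:X)$. This set contains $y$, whence $f(X)\subseteq X$ and $f(X)=X$.

It remains to consider a singleton $\{y\}\in\cD$. If $W$ is a marker for $\{y\}$, then
\begin{equation}\label{point}
\{y\}=(Y:Yy^{-1}),\quad\text{where }Y:=W\cup\{y\}\in\cD,
\end{equation}
and \eqref{dual} gives $f^*(\{y\})=\{yt\}$.
\end{proof}

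We turn to infinite sets. A set $A\subseteq G$ is \textit{thin} if $(A:F)$ is finite for some $F\in\Pf(G)$, and it is \textit{anchored} if $(A:F)$ is finite and non-empty for some such $F$. If $(A:F)$ is finite, then $A\cup Fg$ is anchored for every $g\in G$, because only finitely many right translates of $F$ meet $Fg$.

\begin{lemma}\label{anchored}
Let $f$ be a normalized automorphism of $\cQ$, let $D$ be anchored, and let $X\in\PP_1(G)$ be a subset of $D$. If $(D:X)$ is finite, in particular if $X=D$, then $f(X)\subseteq D$.
\end{lemma}

\begin{proof}
Since $G$ is not anchored, there is $y\in G$ with $Dy\in\cD$. Let $t$ be as in Lemma \ref{finitefixed} and write $f^*(Dy)=D'yt$. By \eqref{dual},
\begin{equation}\label{transfer}
(D':f(P))=(D:P)\quad\text{whenever }P\in\cQ\text{ and }(D:P)\text{ is finite.}
\end{equation}
Choose a finite set $F\subseteq D$ for which $(D:F)$ is finite. We may add $1$ to $F$. For $v\in G$, equation \eqref{transfer} applies to $P=F\cup\{v\}=f(P)$ and shows that $F\cup\{v\}$ is contained in $D'$ if and only if it is contained in $D$. Taking first $v=1$ and then $v$ arbitrary, we find that $D'=D$. Now \eqref{transfer} with $P=X$ gives $f(X)\subseteq D$. Note finally that $(D:D)\subseteq(D:F)$ is finite.
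\end{proof}

Rago's count rests on the fact that the middle one of three consecutive points $g,ag,a^2g$ of a set $X$ contributes nothing to the product $\{1,a\}X$. The same fact lets us thin out an arbitrary set.

\begin{lemma}\label{thin}
For all $X\in\PP_1(G)$ and $a\in G\setminus\{1\}$, there is $A\in\PP_1(G)$ such that $\{1,a\}A=\{1,a\}X$ and $(A:\{1,a\}^2)$ is finite.
\end{lemma}

\begin{proof}
Consider the sets $A$ with $1\in A\subseteq X$ and $\{1,a\}A=\{1,a\}X$. The last condition says that $A$ meets $\{p,a^{-1}p\}$ for every $p\in\{1,a\}X$, so it passes to the intersection of a chain. By Zorn's lemma, there is a minimal such set $A$. If $\{g,ag,a^2g\}\subseteq A$ and $ag\ne1$, then $ag$ could be removed from $A$. Hence $(A:\{1,a\}^2)\subseteq\{a^{-1}\}$.
\end{proof}

\begin{theorem}\label{large}
Let $G$ be an infinite group. Then every automorphism of $\PP(G)$ and every automorphism of $\PP_1(G)$ is inner.
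\end{theorem}

\begin{proof}
By Lemma \ref{largepattern}, it is enough to show that a normalized automorphism $f$ of $\cQ$ is the identity. Recall that $f$ fixes all finite sets in $\cQ$. \\

\noindent\textbf{Claim 1:} \textit{If $X\in\PP_1(G)$ and $a\ne1$, then $f(X)\subseteq\{1,a\}^3X$ and $f(X)\subseteq X\{1,a\}^3$.} \\

\noindent\textit{Proof of claim:} Apply Lemma \ref{thin} to $\{1,a\}^2X$ to obtain a set $A$, and let $D:=A\cup\{1,a\}^2$. Then $D$ is anchored and $\{1,a\}D=\{1,a\}^3X$. By Lemma \ref{anchored},
\[f(X)\subseteq\{1,a\}^3f(X)=\{1,a\}f(D)\subseteq\{1,a\}D=\{1,a\}^3X.\]
The map $X\mapsto f(X^{-1})^{-1}$ is also a normalized automorphism of $\cQ$. The first inclusion for this map, the set $X^{-1}$ and the element $a^{-1}$ gives the second. \\

\noindent\textbf{Claim 2:} \textit{If $A\in\PP_1(G)$ is thin, then $f(A)\subseteq A$.} \\

\noindent\textit{Proof of claim:} Let $y\notin A$. By adding a suitable translate of a finite set to $A$, we obtain an anchored set $D\supseteq A$ such that $y\notin D$ and $D\setminus A$ is finite. It suffices to prove that $f(A)\subseteq D$. Let $R:=(D:A)$. Since $A\subseteq AR\subseteq D$, there is a finite set $F$ with $1\in F\subseteq R$ and $AF=AR$.

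If $(D:AF)=\{1\}$, then Lemma \ref{anchored} gives $f(A)\subseteq f(A)F=f(AF)\subseteq D$. Otherwise, there is $a\ne1$ with $ARa\subseteq D$. This means that $Ra\subseteq R$, so $R$ contains all non-negative powers of $a$. Claim 1 now gives $f(A)\subseteq A\{1,a\}^3\subseteq D$. \\

Let $X\in\PP_1(G)$. For $a\ne1$ and $A$ as in Lemma \ref{thin}, Claim 2 yields
\[f(X)\subseteq\{1,a\}f(X)=\{1,a\}f(A)\subseteq\{1,a\}X.\]
If $y$ and $w$ are distinct elements outside $X$, the choice $a=yw^{-1}$ shows that $y\notin f(X)$. So $f(X)\subseteq X$ whenever $X$ omits at least two elements. If $X$ omits exactly one element $y^{-1}$, then \eqref{point} writes $X=Y^\perp\cdot Yy^{-1}$ as a product of two sets of the kind just treated, and again $f(X)\subseteq X$. For $X=G$ there is nothing to prove.

If $\cQ=\PP(G)$, then $f$ commutes with translations. So in both cases $f(X)\subseteq X$ for all $X\in\cQ$. As $f^{-1}$ is normalized too, we conclude that $X=f^{-1}(f(X))\subseteq f(X)\subseteq X$.
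\end{proof}

\section{The case of finitary power monoids}\label{sec:fin}

Complements are not available in $\Pf(G)$, so we follow \cite{Ra26} more closely and obtain multiplicities from cardinalities. The count in \cite[Lemma 4]{Ra26} requires an element of infinite order and prior knowledge of the images of two-element sets. Using systems of equations removes both requirements.

\begin{lemma}\label{card}
For every $X\in\Pf(G)$, we have
\[|X|+1=\min\big\{|[XA]_\cT|:A\in\Pf(G),\ \emptyset\ne\cT\subseteq\Pf(G),\ |[A]_\cT|\ge2\big\}.\]
In particular, every automorphism of $\Pf(G)$ preserves cardinalities.
\end{lemma}

\begin{proof}
If $|[A]|\ge2$, then Lemma \ref{delete} shows that $\Delta(A)\ne\emptyset$, that $X\Delta(A)\subseteq\Delta(XA)$, and hence that $|[XA]|\ge|X|+1$.

To attain this bound, let $B:=X^{-1}X$ and let $W$ be a marker for $B$ with $|W|>|X|(|B|+4)$. Set $K:=B\cup W\cup W^{-1}$ and $K':=K\setminus\{1\}$. If $gK'\subseteq XK$, then $|x^{-1}gK\cap K|>|B|+4$ for some $x\in X$. By Lemma \ref{marker}(1), it follows that
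\begin{equation}\label{interior}
gK'\subseteq XK\quad\text{implies}\quad g\in X.
\end{equation}
Let $\cT:=\{\{1,b\}:b\in K'\}$. Since $K'$ is symmetric, both $K$ and $K'$ belong to $[K]$. Let $Y\in[XK]$. An element $g\in Y\setminus XK$ would satisfy $gb^{-1}\in XK$ for all $b\in K'$, and so $g\in X\subseteq XK$ by \eqref{interior}. Hence $Y\subseteq XK$. If $g\in XK\setminus Y$, then in the same way $gK'\subseteq Y$, so that $g\in X$ and $X\setminus\{g\}\subseteq gK'\subseteq Y$. Thus $Y$ is $XK$ or $XK\setminus\{x\}$ for some $x\in X$, and $|[XK]|\le|X|+1$.
\end{proof}

The role of $D^\perp$ will be played by a large finite set with a hole of shape $D^{-1}$. Let $A,D,F\in\Pf(G)$ with $D^{-1}FF^{-1}\subseteq A$. An element $g$ lies in $AF$ but not in $(A\setminus D^{-1})F$ if and only if $\emptyset\ne gF^{-1}\cap A\subseteq D^{-1}$. By the hypothesis on $A$, this is equivalent to $gF^{-1}\subseteq D^{-1}$. Therefore
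\begin{equation}\label{hole}
(D:F)^{-1}\subseteq AF\quad\text{and}\quad(A\setminus D^{-1})F=AF\setminus(D:F)^{-1}.
\end{equation}

\begin{lemma}\label{finmult}
Let $f$ be an automorphism of $\Pf(G)$. Then $\mult(f(X),f(F))=\mult(X,F)$ for all $X,F\in\Pf(G)$.
\end{lemma}

\begin{proof}
Since $f$ permutes the singletons, it preserves and reflects $\sim$. For $b\ne1$, let $T_b:=f^{-1}(\{1,b\})$, and let $E$ consist of $1$ and all $b\ne1$ with $T_b\preceq X$. The set $X$ has finitely many subsets, and $T_b\sim T_{b'}$ holds exactly when $b'=b^{\pm1}$. So $E$ is finite and symmetric. Choose $b_0\notin E^2$ and a finite symmetric set $K$ containing
\[Eb_0,\quad Eb_0^{-1},\quad f(F)f(F)^{-1}\quad\text{and}\quad f(X)f(X)^{-1}.\]
Choose a finite set $A$ with $|A|>|X|$ that contains $X^{-1}PP^{-1}$ for $P=F$, for $P=X$ and for all $P=T_b$ with $b\in K\setminus E$. After enlarging $A$, we may assume that it is the largest member of $[A]_{T_{b_0}}$.

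Let $A':=A\setminus X^{-1}$. By \eqref{hole}, we have $A'T_b=AT_b$ for all $b\in K\setminus E$, and in particular for $b=b_0$. Lemma \ref{card} shows that $f(A)$ is the largest member of $[f(A)]_{\{1,b_0\}}$. Hence $f(A')=f(A)\setminus D^{-1}$ for a set $D$ with $D^{-1}\subseteq f(A)$ and $|D|=|X|$.

Let $d\in D^{-1}$. For $b\in K\setminus E$, we have $d\in f(A')\{1,b^{-1}\}$ and thus $db\in f(A)$. For $e\in E$, this applies to $b=eb_0^{\pm1}$ and gives $de\{1,b_0\}\subseteq f(A)\{1,b_0\}$, so that $de\in f(A)$ by maximality. Thus $D^{-1}K\subseteq f(A)$. For $P\in\{F,X\}$, we can now apply \eqref{hole} on both sides and obtain
\[\mult(X,P)=|AP|-|A'P|=|f(A)f(P)|-|f(A')f(P)|=\mult(D,f(P)).\]
The case $P=X$ shows that $D\sim f(X)$, and the case $P=F$ is then the assertion.
\end{proof}

\begin{lemma}\label{central}
Let $f$ be an automorphism of $\Pf(G)$ with $f(X)\sim X$ for all $X$. Then $f$ fixes every finite subgroup, and for each $X$ there is $c\in Z(G)$ with $f(X)=cX$.
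\end{lemma}

\begin{proof}
If $N$ is a finite subgroup, then $f(N)$ is an idempotent right coset of $N$, so $f(N)=N$.

Suppose next that $(X:X)=\{1\}$, write $f(X)=Xu$ and let $Q:=X^{-1}XX^{-1}X$. A translate $Xg$ can meet both $Xy$ and $Xy'$ only if $y'y^{-1}\in Q$. Hence
\begin{equation}\label{sparse}
(XY:X)=Y\quad\text{if }y'y^{-1}\notin Q\text{ for all distinct }y,y'\in Y.
\end{equation}
Let $x\in G$, let $W$ be a marker for $Q\cup u^{-1}Qu\cup\{x\}$, and let $Y$ be one of $W$, $W\cup\{1\}$ and $W\cup\{x\}$. By Lemma \ref{marker}(2), both $Y$ and $uY$ satisfy the condition in \eqref{sparse}. From $f(X)f(Y)=f(XY)$ we get $XuY\sim XY$, and therefore $uY\sim Y$. Write $uW=Wh$. Lemma \ref{marker}(3) then forces $u(W\cup\{y\})=(W\cup\{y\})h$, and so $uy=yh$, for $y\in\{1,x\}$. Hence $ux=xu$, and $u$ is central.

If $N:=(X:X)$ is non-trivial, then $X=X_0N$ with $|X_0|<|X|$ and $f(X)=f(X_0)N$. The assertion follows by induction on $|X|$.
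\end{proof}

If $Z(G)$ has torsion, the element $c$ need not be unique, and we have to choose it coherently.

\begin{proposition}\label{hom}
Let $f$ be as in Lemma \ref{central}. Then there is a homomorphism $\chi:\Pf(G)\to Z(G)$ such that $f(X)=\chi(X)X$ for all $X$.
\end{proposition}

\begin{proof}
Call $X\in\Pf(G)$ \textit{faithful} if $zX\ne X$ for all $z\in Z(G)\setminus\{1\}$. In this case, there is a unique $c(X)\in Z(G)$ with $f(X)=c(X)X$. If $XY$ is faithful, then so are $X$ and $Y$, and $c(XY)=c(X)c(Y)$. \\

\noindent\textbf{Claim:} \textit{If $X_1,X_2,X_3$ are faithful and $N_0X_1X_2=N_0X_3$ for a finite central subgroup $N_0$, then $c(X_1)c(X_2)=c(X_3)$.} \\

\noindent\textit{Proof of claim:} For each $i$, there is a set $D_i$ such that $D_i$ and $E_i:=(D_i:X_i)$ are faithful and have at least two elements. Indeed, if $(X_i:X_i)\ne\{1\}$, we take $D_i=X_i$. Otherwise, \eqref{sparse} provides a marker $W_i$ with $(X_iW_i:X_i)=W_i$, and we take $D_i=X_iW_i$. This set is faithful because a central element stabilizing it also stabilizes $W_i$.

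Let $W$ be a marker for the union of all $D_i$ and $E_i$. Let $K$ be a finite symmetric set containing $1$, $W$ and all $X_i,D_i,E_i$, and let $L$ be a finite set properly containing $K^4$. The subgroup $N$ generated by $N_0$ and the central elements of finite order in $LK^4L^{-1}$ is finite. Set $A_0:=NL$, and let $A$ be any of the sets
\[A_0,\qquad A_0X_1,\qquad A_0X_1X_2=A_0X_3.\]
Then $K^3\subseteq A\subseteq NLK$ and $|A|>|K|$, so \eqref{hole} holds for all non-empty $D,F\subseteq K$.

If $(D:F)$ is faithful, then so is $(A\setminus D^{-1})F$. To see this, let $z$ be a central element stabilizing the latter set. Then $z$ has finite order and lies in $NLK^4L^{-1}$, so $z\in N$. Hence $z$ stabilizes $AF$. By \eqref{hole} it also stabilizes $(D:F)$, which means that $z=1$.

Let $D$ be one of the sets $D_i$ or $E_i$. By \eqref{hole} and Lemma \ref{marker},
\[(A\setminus F^{-1})F=(A\setminus(D\cup W)^{-1})F\quad\text{for }F\in\{D,W\}.\]
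These products are faithful, since $(F:F)$ is a factor of the faithful set $F$. Cancelling $c(F)$, we obtain
\[c(A\setminus D^{-1})=c(A\setminus(D\cup W)^{-1})=c(A\setminus W^{-1})=:s(A).\]
The equations $(A\setminus D_i^{-1})X_i=AX_i\setminus E_i^{-1}$ now give
\[s(A_0)c(X_1)c(X_2)=s(A_0X_1)c(X_2)=s(A_0X_3)=s(A_0)c(X_3),\]
which proves the claim. \\

For $X\in\Pf(G)$, let $N_X:=\{z\in Z(G):zX=X\}$, and choose a set $X_0$ of representatives for the cosets of $N_X$ contained in $X$. Then $X_0$ is faithful, and we define $\chi(X):=c(X_0)$. The claim, with $N_0=N_XN_YN_{XY}$, shows that $\chi(XY)=\chi(X)\chi(Y)$. Finally, $f(X)=f(N_X)f(X_0)=\chi(X)X$.
\end{proof}

\begin{theorem}\label{finitary}
Let $G$ be an infinite group. The automorphisms of $\Pf(G)$ are precisely the maps
\[X\mapsto\alpha(\chi(X)X),\]
where $\alpha$ is an automorphism of $G$ and $\chi:\Pf(G)\to Z(G)$ is a homomorphism for which the map $\theta:Z(G)\to Z(G)$, $\theta(z)=z\chi(\{z\})$, is bijective.
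\end{theorem}

\begin{proof}
Let $f$ be an automorphism. By Lemma \ref{finmult} and Proposition \ref{reconstruct}, there is an automorphism $\alpha$ of $G$ with $\alpha^{-1}(f(X))\sim X$ for all $X$. Proposition \ref{hom} gives a homomorphism $\chi$ with $\alpha^{-1}(f(X))=\chi(X)X$. This automorphism of $\Pf(G)$ restricts to an automorphism of the center of the unit group, and the restriction is $\theta$.

Conversely, let $\chi$ be as in the statement and set $\psi(X):=\theta^{-1}(\chi(X)^{-1})$. The map $X\mapsto\chi(X)X$ is an endomorphism. Since $\chi(\chi(X)X)=\theta(\chi(X))$ and $\chi(\psi(X)X)=\psi(X)^{-1}$, the map $X\mapsto\psi(X)X$ is its two-sided inverse.
\end{proof}

\begin{corollary}\label{cases}
Let $G$ be an infinite group.
\begin{enumerate}
\item If $G$ is a torsion group or has trivial center, then every automorphism of $\Pf(G)$ is inner.
\item If $G=(\Z^d,+)$, then the homomorphisms $\chi:\Pf(G)\to G$ are the maps $X\mapsto\mu(\operatorname{conv}X)$, where $\mu$ is a map from lattice polytopes to $\Z^d$ that is additive under Minkowski sums.
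\end{enumerate}
\end{corollary}

\begin{proof}
(1) We show that every homomorphism $\chi:\Pf(G)\to Z(G)$ is trivial, and may assume that $G$ is torsion. From $x\langle x\rangle=\langle x\rangle$ we get $\chi(\{x\})=1$. If $x,y\in X$ are distinct and $N=\langle yx^{-1}\rangle$, then $NX=N(X\setminus\{y\})$. So $\chi(X)=\chi(X\setminus\{y\})$, and induction applies.

(2) It suffices to show that $\chi(X)=\chi(Y)$ when $Y=X\cup\{y\}$ for a lattice point $y\in\operatorname{conv}X$. For some $n\ge2$, the point $ny$ is a sum of $n$ elements of $X$. The iterated sumsets then satisfy $nY=X+(n-1)Y$, and we apply $\chi$.
\end{proof}

For $d=1$, we recover the automorphisms $X\mapsto\pm(X+p\min X+q\max X)$ of $\Pf(\Z)$, where $p,q\in\Z$ and $p+q\in\{0,-2\}$; see \cite{BLPS84,Tr-We25}.

\section{The case of cancellative monoids}

In this section, we decide statement (B). Let $H$ be a cancellative monoid, let $U:=H^\times$ and $M:=H\setminus U$, and let $f$ be an automorphism of $\PP(H)$. The elements of $M$ have infinite order, and a product lies in $M$ as soon as one of its factors does. Our aim is to reduce the problem to $\PP(U)$, and we begin by locating the identity in the image of a two-element set.

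\begin{lemma}\label{two}
Suppose that $a\in H$ has infinite order.
\begin{enumerate}
\item We have $f(\{1,a\})=\{1,b\}$ for an element $b$ of infinite order.
\item We have $|f(X)|=|X|$ for all $X\in\Pf(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A:=\{1,a\}$ and write $a^I:=\{a^k:k\in I\}$ for $I\subseteq\N_0$. We set
\[I_0:=\{0,1,2,6\},\quad I_1:=\{0,1,2,3,6\},\quad I_2:=\{0,1,2,3,6,7\}\]
and $X_i:=a^{I_i}$, so that $X_2=AX_0$. For $\emptyset\ne I\subseteq I_2$, the members of $[a^I]_A$ are the sets $a^J$ with $J+\{0,1\}=I+\{0,1\}$. Their number is a product over the maximal intervals of $I+\{0,1\}$, where an interval with $2,3,4,5$ elements contributes the factor $1,1,2,3$ respectively. Hence $|[a^I]_A|\le3$, and for $I=I_0,I_1,I_2$ the values are $2,3,3$. Forming $\Delta$ with respect to $\cT=\{f(A)\}$, we get from Lemma \ref{delete}(1) that
\[|\Delta(f(a^I))|\le2,\qquad|\Delta(f(X_0))|=1,\qquad|\Delta(f(X_1))|=|\Delta(f(X_2))|=2.\]

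Fix $i\in\{1,2\}$, and for $n\ge14$ let $J_n:=\N_0\setminus(n-I_i)$. Let $P$ be $I_{i-1}$ or $I_i$. If $m\in\N_0$ is not in $P+J_n$, then $m\notin J_n$, so $m\ge7$ and $P+(n-m)\subseteq I_i$. The only translate of $P$ contained in $I_i$ is $P$ itself. It follows that
\[I_{i-1}+J_n=I_i+J_n=\N_0\setminus\{n\}.\]
Thus $X_{i-1}\in[X_i]_{\mathcal S}$, where $\mathcal S:=\{a^{J_n}:n\ge14\}$. Since $0\in J_n$, every member of $[X_i]_{\mathcal S}$ has the form $a^I$, and since $n\notin I+J_n$ for all $n\ge14$, we have $I\subseteq I_i$. The image of $[X_i]_{\mathcal S}$ under $f$ is closed under unions, so $f(X_{i-1})\cup f(X_i)=f(a^I)$ for some $I\subseteq I_i$. Lemma \ref{delete}(2) and the sizes found above now give
\[\Delta(f(X_{i-1}))\subseteq\Delta(f(a^I))=\Delta(f(X_i)).\]

Write $\Delta(f(X_0))=\{p\}$. The two-element set $\Delta(f(X_2))$ contains $p$, and by Lemma \ref{delete}(2) it contains $f(A)p$. The set $f(A)$ is not a singleton, because $[f(X_0)]_{f(A)}$ has two members. Hence $|f(A)|=2$ and $p\in f(A)p$, that is, $f(A)=\{1,b\}$ for some $b$. The powers of $f(A)$ are distinct, so $b$ has infinite order.

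(2) We can now run the count of \cite[Lemma 4]{Ra26}; see also \cite[Proposition 2.4]{Bh-Tr26}. Since $[A^2]_A=\{A^2,\{1,a^2\}\}$, we have $f(\{1,a^2\})=\{1,b^2\}$. So $f(\{1,a^n\})=\{1,b^n\}$ whenever $n$ is a power of $2$. For large $n$, the sets $Xa^{jn}$ with $j\in\N_0$ are pairwise disjoint. The solutions of
\[Y\{1,a^n\}=X\{1,a^n\}^3\]
are then the $2^{|X|}$ sets $X\cup Va^n\cup Xa^{2n}$ with $V\subseteq X$. Hence $Y\{1,b^n\}=f(X)\{1,b^n\}^3$ has $2^{|X|}$ solutions for all large powers $n$ of $2$. By Lemma \ref{delete}, it has at least $|f(X)|+1$ solutions, so $f(X)$ is finite. The same count for $f(X)$ and $b$ gives $2^{|f(X)|}=2^{|X|}$.
\end{proof}

The next proof identifies an idempotent by the small sets that it absorbs, as in \cite[Section 2]{Tr-We26}.

\begin{lemma}\label{units}
The map $f$ fixes $U$ and restricts to an automorphism of $\PP(U)$. Moreover, $f(X)\cap U=f(X\cap U)$ for every $X\in\PP(H)$ that meets $U$.
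\end{lemma}

\begin{proof}
Suppose that a set $C$ is the union of a family $\mathcal F\subseteq\PP(H)$ that is permuted by $f$, and that $CF=C=FC$ for all $F\in\mathcal F$. Then $f(C)C=f(C)$ and $Cf^{-1}(C)=f^{-1}(C)$. Applying $f$ to the second equation gives $f(C)C=C$, so $f(C)=C$.

With $\mathcal F$ the family of units of $\PP(H)$, we obtain $f(U)=U$. As $X\subseteq U$ is equivalent to $XU=U$, the map $f$ permutes $\PP(U)$. By Lemma \ref{two}(1), applied to $f$ and $f^{-1}$, it therefore permutes the sets $\{1,a\}$ with $a\in C:=\{1\}\cup M$. Hence $f(C)=C$. If $X$ meets $U$, then $XC=(X\cap U)C$, and so $f(X)C=f(X\cap U)C$. Intersecting both sides with $U$ finishes the proof.
\end{proof}

Small unit groups need a separate argument, in which we use a non-unit.

\begin{proposition}\label{smallunits}
If $|U|\le5$ and $M\ne\emptyset$, then $1\in f(S)$ for every $S\in\PP_1(U)$.
\end{proposition}

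\begin{proof}
We use induction on $|S|$ and may assume that $\{1\}\ne S\ne U$. Let $S_0$ be obtained from $S$ by removing an element other than $1$. It suffices to show that $f(S_0)\subseteq f(S)$.

At most two elements $h\in U$ satisfy $h^{-1}S_0\subseteq S$. This is clear if $|S|=2$ or $|S|=|U|-1$. In the remaining case, $|U|=5$ and $|S|=3$, it holds because no non-trivial translation stabilizes $S$. Let $R:=U\setminus S^{-1}$. The elements $h$ in question form the set $U\setminus S_0R$, so there is $g\in U\setminus\{1\}$ with
\[U\setminus\{1,g\}\subseteq S_0R.\]
For $y\in U$, we have $1\in yR$ if and only if $y\notin S$. We now construct $a\in M$ and a finite set $T$ such that $X:=S_0\cup\{ga\}$ satisfies
\begin{equation}\label{closure}
\{y\in U:yT\subseteq XT\}=S.
\end{equation}
Note that $U$, $Ua$ and $Ua^2$ are pairwise disjoint for every $a\in M$.

Suppose first that $ga\notin aU$ for some $a\in M$, and let $T:=U\cup Ra$. Then
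\[XT=U\cup S_0Ra\cup gaU\cup gaRa\]
contains every element of $U\cup Ua$ except $a$. For $y\in U$, the set $yT\subseteq U\cup Ua$ avoids $a$ exactly when $y\in S$, so \eqref{closure} holds.

Otherwise, take any $a\in M$ and write $ga=ag_1$ and $ga^2=a^2g_2$ with $g_1,g_2\in U$. Then $g_1\ne1$ and $g_1a=ag_2$. Let
\[T:=U\cup(U\setminus\{g_1^{-1}\})a\cup Ra^2.\]
The set $XT$ contains $T$ and $S_0Ra^2$. It also contains $g_1^{-1}a=ag_2^{-1}\in gaU$, and it contains $ga^2$ because $a\in T$. It does not contain $a^2$, since $1\notin S_0R$ and the only solution of $gat=a^2$ is $t=g_1^{-1}a$. So $XT$ contains every element of $U\cup Ua\cup Ua^2$ except $a^2$, and \eqref{closure} follows as before.

By \eqref{closure}, the largest member $\overline X$ of $[X]_T$ is a finite set with $\overline X\cap U=S$. Lemma \ref{two}(2) implies that $f(X)\subseteq f(\overline X)$, and Lemma \ref{units} gives $f(S_0)\subseteq f(S)$.
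\end{proof}

Byrd, Lloyd, Pedersen and Stepp \cite[Theorem 4]{BLPS78} proved that if $U$ is a locally finite group with more than five elements, then $\Pf(U)$ and $U$ have isomorphic automorphism groups. For a finite group $U$ of order greater than $5$, this means that every automorphism of $\PP(U)$ is inner. With this, we can prove our last theorem.

\begin{theorem}\label{cancellative}
Let $H$ be a cancellative monoid that is not a group of order $3$, $4$ or $5$. Then every automorphism $f$ of $\PP(H)$ maps $\PP_1(H)$ onto itself.
\end{theorem}

\begin{proof}
We first check that $1\in f(S)$ for all $S\in\PP_1(U)$. If $|U|>5$, then the restriction of $f$ to $\PP(U)$ is inner, by Theorem \ref{large} if $U$ is infinite and by the result just quoted if $U$ is finite. If $|U|\le2$, then $S$ is $\{1\}$ or $U$ and is fixed by $f$. In the remaining cases $M\ne\emptyset$, and Proposition \ref{smallunits} applies.

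For $X\in\PP_1(H)$, Lemma \ref{units} now gives $1\in f(X\cap U)\subseteq f(X)$. The same holds for $f^{-1}$, so $f(\PP_1(H))=\PP_1(H)$.
\end{proof}

We end by verifying that the four excluded groups are counterexamples to (B). The exceptional behavior of small groups was already observed by Byrd et al.\ \cite{BLPS77,BLPS78}.

\begin{example}\label{small}
Let $G$ be an additively written group of order $3$, $4$ or $5$. An automorphism of $\PP(G)$ that fixes all singletons and permutes the sets containing $0$ is the identity, since $x\in X$ is equivalent to $0\in X-x$. So it is enough to give a non-trivial automorphism that fixes all singletons.

If $G$ has order $3$ or is the Klein four-group, we translate all sets with $|G|-1$ elements by a fixed non-zero element and leave the other sets unchanged. This is an automorphism, because such a set is not a sum of two non-singletons, and its sum with any non-singleton is $G$.

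If $G=\Z/4\Z$, we translate the sets $\{x,x+1\}$ by $2$ and leave the other sets unchanged. Again, these sets are not sums of two non-singletons. The sum of one of them with a non-singleton is $G$, unless both summands have this form, in which case the two translations cancel.

If $G=\Z/5\Z$, every non-empty proper subset can be written uniquely as $x+X_0$ with $X_0=-X_0$. We send it to $x+\{2y:y\in X_0\}$, and we fix $G$. Sums of symmetric sets are symmetric and doubling is an automorphism of $G$, so this map is an automorphism of $\PP(G)$. It fixes the singletons and moves $\{1,-1\}$.
\end{example}

\end{document}
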